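\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SC}[2]{\mathcal{S}(#1,#2)}
\newcommand{\wo}{w_\circ}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\defn}[1]{\emph{#1}}

\title[Kalai's conjecture without a second shelling]{Kalai's Conjecture on Reconstruction of Spheres Without a Second Shelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai conjectured that two simplicial spheres with the same facet-ridge graph are isomorphic.
The theorems of Blind and Mani, of Ceballos and Doolittle, and of Yang confirm this for pairs of spheres which are both shellable.
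We prove cases of the conjecture in which the second sphere is arbitrary.
A spherical subword complex of finite type shares its facet-ridge graph with no other sphere, and with no other manifold of dimension at least three.
This answers a question of Ceballos and Doolittle in finite type.
The same holds for the barycentric subdivision of every simplicial sphere, even if it is not shellable or not PL.
We also give a short proof of an extension of Yang's theorem.
The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

The facet-ridge graph \(FR(A)\) of a pure simplicial complex \(A\) records which facets are adjacent, and forgets how they are glued.
For polytopes, nothing is lost in this way.

\begin{theorem}[Blind and Mani~\cite{BM}]
Every isomorphism between the facet-ridge graphs of two simplicial polytopes is induced by a unique isomorphism of their boundary complexes.
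\end{theorem}

Kalai~\cite{Kalai} reproved this by counting sinks of acyclic orientations. His method led to the certificates of Joswig, Kaibel and K\"orner~\cite{JKK} and to Friedman's polynomial time algorithm~\cite{Friedman}.
Blind and Mani asked whether convexity is needed, and Kalai conjectured that it is not.

\begin{conjecture}[Blind and Mani~\cite{BM}, Kalai~\cite{KalaiBlog}]\label{conj:kalai}
If \(A\) and \(B\) are simplicial spheres, then every isomorphism \(FR(A)\to FR(B)\) is induced by a unique simplicial isomorphism \(A\to B\).
\end{conjecture}

Ceballos and Doolittle~\cite[Theorem~5.1]{CD} proved the conjecture when \(A\) and \(B\) are both spherical subword complexes of finite type.
Yang~\cite{Yang} then reconstructed shellable spheres, which to our knowledge is the most general result so far.
For the analogous problem on incidences between faces of lower dimension, see Hinman~\cite{Hinman}.

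All of these cases of Conjecture~\ref{conj:kalai} use a shelling of \emph{each} of the two spheres.
In Kalai's count, a shelling of \(A\) shows that \(B\) has at most as many faces as \(A\), and the opposite inequality comes from a shelling of \(B\).
In particular, Yang's procedure identifies a shellable sphere among shellable spheres. It does not exclude a non-shellable sphere with the same graph and fewer faces.
Ceballos and Doolittle asked whether a polytope or a spherical subword complex can share its graph with a sphere outside its class~\cite[Questions~7.3 and~7.4]{CD}.
This could be ruled out by recognizing vertex stars from the graph, as a conjecture of Perles proposed.
That works for cyclic and stacked polytopes, but fails already for \(4\)-polytopes~\cite{HZ,Doolittle}.

Let us call a simplicial sphere \(A\) \defn{absolutely reconstructible} if the conclusion of Conjecture~\ref{conj:kalai} holds whenever \(B\) is any simplicial sphere, or any closed connected simplicial manifold of dimension at least three.
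Our main result removes the hypothesis on the second complex from the theorem of Ceballos and Doolittle.

\begin{theorem}[see Theorem~\ref{thm:subword}]\label{thm:A}
Spherical subword complexes of finite type are absolutely reconstructible.
\end{theorem}

Our second result needs no shelling of either sphere.

\begin{theorem}[see Theorem~\ref{thm:sparse} and Corollary~\ref{cor:sd}]\label{thm:B}
The barycentric subdivision of every simplicial sphere is absolutely reconstructible.
So is every \(3\)-sphere in which each triangle has an edge lying in at most five tetrahedra.
\end{theorem}

Our third result contains Yang's theorem.

\begin{theorem}[see Theorem~\ref{thm:shellable}]\label{thm:C}
Let \(A\) be a shellable \(d\)-sphere and \(B\) a normal pseudomanifold with the same facet-ridge graph.
Then \(f_{d-2}(B)\le f_{d-2}(A)\), and equality holds only if the graph isomorphism is induced by a simplicial isomorphism.
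\end{theorem}

The inequality here is the count of~\cite{Kalai,JKK}. The new part is a short parity argument for the case of equality, which does not rely on~\cite{Yang}.
As a consequence, no neighborly simplicial polytope shares its graph with another sphere.

We do not prove Conjecture~\ref{conj:kalai} in general, nor for an arbitrary polytope \(A\) and an arbitrary sphere \(B\).

Section~\ref{sec:prelim} collects background.
In Section~\ref{sec:compare} we develop local tools for comparing two complexes with the same graph.
Section~\ref{sec:subword} describes the faces of codimension two of a subword complex, and Section~\ref{sec:main} proves Theorem~\ref{thm:A}.
Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:other}, and Section~\ref{sec:further} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}

Complexes are finite and have dimension \(d\ge2\); in lower dimension all our reconstruction statements are immediate.
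We write \(f_i\) for the number of \(i\)-dimensional faces, and abbreviate \(I\cup\{x\}\) and \(I\setminus\{x\}\) to \(I+x\) and \(I-x\).

A pure \(d\)-dimensional complex \(A\) is a \defn{normal pseudomanifold} if every ridge lies in exactly two facets and every face of dimension at most \(d-2\), including the empty face, has a connected link.
The graph \(FR(A)\) is then \((d+1)\)-regular, and the facets containing a given face induce a connected subgraph.
We call the vertices of this graph \defn{nodes}. We write \(A_v\) for the facet at the node \(v\), and \(A_e\) for the ridge at the edge \(e\).

The link of a \((d-2)\)-face \(\sigma\) is a cycle, whose length is the \defn{degree} of \(\sigma\).
The facets containing \(\sigma\) form an induced cycle \(C_\sigma\) of the same length in \(FR(A)\). Its edges are the ridges \(\sigma+x\), for \(x\) a vertex of the link.
Any two edges of \(FR(A)\) at a common node lie on exactly one such cycle.
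We call \(\sigma\) \defn{long} if its degree is at least \(6\), and \defn{short} otherwise.

A normal pseudomanifold is \defn{locally planar} if the link of every \((d-3)\)-face is a \(2\)-sphere.
All simplicial spheres are locally planar, and so are all closed connected simplicial manifolds of dimension at least three.
Indeed, the links in question are surfaces with the homology of a sphere.

We use two standard facts about shellings~\cite[Chapter~8]{Ziegler}.
A shelling restricts to a shelling of every link.
A facet with exactly one earlier neighbor contributes exactly one new vertex.

\subsection{Subword complexes}

Let \((W,S)\) be a finite Coxeter system with longest element \(\wo\), fundamental chamber \(\mathcal C\), simple roots \(\alpha_s\) and positive roots \(\Phi^+\); see~\cite{Humphreys}.
All roots are taken to be unit vectors.
Let \(Q=(q_1,\dots,q_r)\) be a word in \(S\) and let \(\pi\in W\).
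The facets of the \defn{subword complex} \(\SC Q\pi\) of Knutson and Miller~\cite{KM} are the sets \(J\subseteq[r]\) whose complement spells a reduced word for \(\pi\).
A non-empty subword complex is a shellable ball or sphere.

Every spherical subword complex of finite type is isomorphic to one with \(\pi=\wo\) \cite{CLS}, \cite[Lemma~4.1]{CD}, and we assume \(\pi=\wo\) from now on.
Such complexes can be \defn{rotated}: the map \(i\mapsto i-1 \pmod r\) is an isomorphism from \(\SC Q\wo\) to the subword complex of \((q_2,\dots,q_r,\wo q_1\wo)\) \cite[Proposition~3.9]{CLS}.
We therefore picture the positions \(1,\dots,r\) on a circle.

For a facet \(J\) and a position \(y\), let \(u(J,y)\) be the ordered product of the letters \(q_i\) with \(i<y\) and \(i\notin J\).
The \defn{root function} of Ceballos, Labb\'e and Stump is
\[
\rt(J,y)=u(J,y)(\alpha_{q_y}).
\]
It is the inner normal of a wall of the chamber \(u(J,y)\,\mathcal C\).

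\begin{lemma}[{\cite[Section~3]{CLS}}]\label{lem:root}
Let \(J\) be a facet of the spherical subword complex \(\SC Q\wo\).
\begin{enumerate}
\item The map \(\rt(J,\cdot)\) is a bijection from \([r]\setminus J\) to \(\Phi^+\).
\item If \(J'=J-i+j\) is an adjacent facet, then \(\rt(J,j)=\pm\rt(J,i)\).
\item In this situation, \(u(J',y)=s_{\rt(J,i)}\,u(J,y)\) if \(\min(i,j)<y\le\max(i,j)\), and \(u(J',y)=u(J,y)\) otherwise.
\end{enumerate}
\end{lemma}

\section{Comparing two complexes with the same graph}\label{sec:compare}

\subsection{Cycles and jumps}

Let \(B\) be a normal pseudomanifold and let \(C\) be any cycle in \(FR(B)\).
If \(e,e'\) are the two edges of \(C\) at the node \(v\), the \((d-2)\)-face
\[
\tau_v=B_e\cap B_{e'}
\]
is the \defn{hinge} of \(C\) at \(v\).
It lies in the facets at \(v\) and at both neighbors of \(v\) on \(C\).
An edge \(uv\) of \(C\) is a \defn{jump} if \(\tau_u\ne\tau_v\), and in that case \(B_{uv}=\tau_u\cup\tau_v\).
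The cycles without jumps are exactly the cycles \(C_\tau\) around the \((d-2)\)-faces \(\tau\) of \(B\).

\begin{lemma}\label{lem:persist}
Let \(C\) be an induced cycle of length \(k\ge4\).
A vertex of \(B\) which lies in \(k-3\) consecutive hinges of \(C\) lies in all of them.
\end{lemma}

\begin{proof}
Such a vertex \(b\) lies in the facets at \(k-1\) consecutive nodes.
Let \(v\) be the remaining node, with neighbors \(u\) and \(w\) on \(C\).
If \(b\notin B_v\), then \(B_u\) and \(B_w\) share the ridge \(\tau_v+b\), so \(uw\) is a chord of \(C\).
Hence \(b\) lies in all facets along \(C\), and therefore in all hinges.
\end{proof}

For graphs of simple polytopes, the bound on the length in the next lemma is due to Pfeifle, Pilaud and Santos~\cite{PPS}.

\begin{lemma}\label{lem:four}
Let \(B\) be locally planar.
An induced cycle \(C\) with at least one jump has at least four jumps, and has length at least six.
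\end{lemma}

\begin{proof}
The hinge returns to its initial value around \(C\), so there cannot be exactly one jump.
If there were exactly two, they would be different edges with the same ridge.

Suppose there are exactly three.
Then the hinge takes three values \(\tau_1,\tau_2,\tau_3\), whose pairwise unions are three different ridges.
So \(\tau_3\) has an element outside \(\tau_1\cup\tau_2\), and it follows that \(\tau_i=\rho+z_i\) for a common \((d-3)\)-face \(\rho\).
Thus \(C\) is a cycle in the dual graph of the link of \(\rho\), which is a \(2\)-sphere.
It crosses the closed curve \(z_1z_2z_3\) exactly three times, contradicting the Jordan curve theorem.

Hence the length \(k\) is at least \(4\).
Suppose \(k\le 5\), and let \(\rho\) be the intersection of all hinges.
The sets \(\tau_v\setminus\rho\) are non-empty, so Lemma~\ref{lem:persist} excludes \(k=4\).
For \(k=5\), it shows that these sets are disjoint at adjacent nodes.
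Adjacent hinges differ in at most one element, so the hinges are \(\rho+b_i\) for \(i\in\mathbb Z/5\), with \(b_i\ne b_{i+1}\).
The facets along \(C\) are then \(\rho\cup\{b_{i-1},b_i,b_{i+1}\}\). In particular the \(b_i\) are distinct.
These five triangles form a M\"obius band in the link of \(\rho\), which is impossible.
\end{proof}

\begin{example}
In the octahedron, the six triangles left after removing two opposite ones form an induced hexagon with six jumps. So the bound on the length is sharp.
In the six-vertex projective plane, the five triangles missing a given vertex form an induced pentagon with five jumps. So local planarity is needed.
\end{example}

\subsection{Labels}\label{subsec:labels}

Let \(A\) and \(B\) be normal pseudomanifolds, and identify their facet-ridge graphs with one graph \(G\) through a given isomorphism.
At a node \(v\), the vertices of either facet correspond to the edges at \(v\). This gives a bijection
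\[
\varphi_v\colon A_v\to B_v,\qquad A_v\setminus A_e\longmapsto B_v\setminus B_e .
\]
We call \(\varphi_v(x)\) the \defn{label} of \(x\) at \(v\).
For an edge \(e=uv\), both \(\varphi_u\) and \(\varphi_v\) map \(A_e\) onto \(B_e\).
A vertex \(x\in A_e\) is \defn{relabelled along \(e\)} if \(\varphi_u(x)\ne\varphi_v(x)\).
If one vertex is relabelled along \(e\), then at least two are.

For a \((d-2)\)-face \(\sigma\) of \(A\), the cycle \(C_\sigma\) is an induced cycle of \(FR(B)\) with hinges \(\varphi_v(\sigma)\).
We call \(\sigma\) \defn{twisted} if this cycle has a jump in \(B\).
The reduction to faces of codimension two in part (2) below goes back to Blind and Mani~\cite{BM}; see also~\cite{Kaibel}.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item A vertex \(x\in A_e\) is relabelled along \(e\) if and only if \(e\) is a jump of the cycle around \(A_e-x\).
\item If no face is twisted, then the graph isomorphism is induced by a unique simplicial isomorphism \(A\to B\).
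\item If \(B\) is locally planar, then every twisted face is long and has at least four jumps.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because \(\varphi_v(A_e-x)=B_e-\varphi_v(x)\) at both ends \(v\) of \(e\). Part (3) is Lemma~\ref{lem:four}.

For (2), no vertex is ever relabelled, by (1).
The facets containing a vertex are connected in \(G\), so the maps \(\varphi_v\) glue to one map on the vertices of \(A\).
Their inverses glue for the same reason, and we obtain an isomorphism sending each \(A_v\) to \(B_v\).
Any such isomorphism sends \(A_v\setminus A_e\) to \(B_v\setminus B_e\), so it is unique.
\end{proof}

\section{Spherical subword complexes}\label{sec:subword}

Throughout this section \(A=\SC Q\wo\) is spherical.
We describe its long faces, and then restrict how they can meet.

\subsection{Links of codimension two}

For an integer \(k\ge5\), define \(h=h_k\) on \(\{1,\dots,k\}\) by
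\[
h(1)=k-2,\qquad h(i)=i-1\quad(2\le i\le k-1),\qquad h(k)=1 .
\]
The next lemma is the rank two case of the restriction of subword complexes to parabolic subgroups, due to Pilaud and Stump~\cite{PS}. We prove it in the form we need.

\begin{lemma}\label{lem:polygon}
Let \(\sigma\) be a \((d-2)\)-face of degree \(k\ge5\), with link vertices \(x_1<\dots<x_k\), indexed modulo \(k\).
\begin{enumerate}
\item The edges of the link are the pairs \(\{x_i,x_{i+1}\}\).
\item There is a plane \(\Pi\), containing exactly \(m=k-2\) positive roots, such that for every facet \(J\supseteq\sigma\),
\[
\{x_1,\dots,x_k\}=\{y\notin\sigma \mid \rt(J,y)\in\Pi\}.
\]
\item The positive roots of \(\Pi\) can be listed in angular order as \(\beta_1,\dots,\beta_m\) so that the following holds. If \(p\) is the smaller of \(x_{i-1}\) and \(x_{i+1}\), then
\[
\rt(\sigma+x_i+p,\;p)=\beta_{h(i)}.
\]
Moreover, the roots of the facet \(\sigma+x_1+x_2\) at \(x_1\) and \(x_2\) are \(\beta_1\) and \(\beta_m\).
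\end{enumerate}
\end{lemma}

\begin{proof}
Choose a facet \(I\supseteq\sigma\), and let \(\Pi\) be the span of its roots at the two positions of \(I\setminus\sigma\).
Let \(W_\Pi\) be generated by the reflections in the roots of \(\Pi\), and let \(m=|\Phi^+\cap\Pi|\).
By Lemma~\ref{lem:root}, walking around \(\sigma\) multiplies each \(u(J,y)\) on the left by elements of \(W_\Pi\).
Hence the set \(X=\{y\notin\sigma\mid\rt(J,y)\in\Pi\}\) does not depend on the facet \(J\supseteq\sigma\).
It contains the link vertices and has \(m+2\) elements.
So \(m\ge3\), and \(\Pi\) is a plane.
List its positive roots in angular order as \(\beta_1,\dots,\beta_m\).

The reflecting hyperplanes of \(W_\Pi\) cut space into \(2m\) sectors.
Let \(D\) be the sector containing \(\mathcal C\); its inner normals are \(\beta_1\) and \(\beta_m\).
Define \(w(J,y)\in W_\Pi\) by \(u(J,y)\,\mathcal C\subseteq w(J,y)D\).
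For \(y\in X\), the root \(\rt(J,y)\) is an inner normal of this sector. So it equals \(w(J,y)\beta\) for some \(\beta\in\{\beta_1,\beta_m\}\), which we call the \defn{type} of \(y\).
By Lemma~\ref{lem:root}(3), the type does not depend on \(J\).

As \(y\) increases, \(w(J,y)\) changes exactly upon passing a position of \(X\setminus J\). It is then multiplied on the right by the reflection in the type of that position.
These \(m\) steps lead from \(D\) to \(-D\), so the types alternate along \(X\setminus J\).

If two consecutive elements of \(X\) had the same type, every edge of the link would contain one of them, forcing \(k\le4\).
So the types alternate along all of \(X\).
Deleting two elements preserves this only if they are consecutive, or are the first and the last.
Such pairs form a cycle of length \(m+2\). This cycle contains the link, and hence equals it.
This proves (1) and (2).

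Reversing the list of roots if necessary, let \(x_1\) have type \(\beta_1\).
For \(1\le i\le m\), the root of \(\sigma+x_i+x_{i+1}\) at \(x_i\) is the \(i\)-th inversion of the alternating word starting with \(s_{\beta_1}\), which is \(\beta_i\).
The root of \(\sigma+x_1+x_2\) at \(x_2\) is \(\beta_m\), and the root of \(\sigma+x_1+x_k\) at \(x_1\) is \(\beta_1\).
This proves (3).
\end{proof}

\subsection{Adjacent long faces}

Let \(\sigma\) be a long face and let \(l\in\sigma\).
A vertex \(x\) of the link of \(\sigma\) is \defn{active for \(l\)} if the face \(\sigma-l+x\) is also long.

\begin{lemma}\label{lem:active}
Let \(\sigma\) be a long face of degree \(k\), and let \(l\in\sigma\).
List the link vertices as \(y_1,\dots,y_k\) in their order on the circle, starting just after \(l\).
If two different vertices \(y_i\) and \(y_j\) are active for \(l\), then
\[
k\in\{6,7\}\qquad\text{and}\qquad |h(i)-h(j)|\le k-6 .
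\]
\end{lemma}

\begin{proof}
Rotate the word so that \(l=1\).
Then \(y_1<\dots<y_k\), and \(\alpha=\rt(J,l)\) does not depend on the facet \(J\).
Take \(\Pi\), \(m=k-2\) and \(\beta_1,\dots,\beta_m\) from Lemma~\ref{lem:polygon}.

Suppose \(y_i\) is active. Let \(\Pi'\) be the plane of \(\sigma'=\sigma-l+y_i\), with \(m'\ge4\) positive roots.
In the link of \(\sigma'\), the vertex \(l\) is the smallest, and its neighbors are \(y_{i-1}\) and \(y_{i+1}\).
The smaller neighbor is therefore the second vertex of this link.
Applying Lemma~\ref{lem:polygon}(3) to both \(\sigma\) and \(\sigma'\), we see that \(\alpha\) and \(\beta_{h(i)}\) are the two extreme positive roots of \(\Pi'\). In particular,
\begin{equation}\label{eq:angle}
\langle\alpha,\beta_{h(i)}\rangle=-\cos(\pi/m').
\end{equation}

\smallskip
\emph{Case 1: \(\alpha\in\Pi\).}
Then \(\Pi'=\Pi\).
By Lemma~\ref{lem:polygon}(2), the link vertices of \(\sigma'\) are \(l\) and the \(y_t\) with \(t\ne i\).
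The neighbors \(y_{i\pm1}\) of \(l\) must be the first and the last of these \(y_t\), so \(i\in\{1,k\}\).
Also \(\{\alpha,\beta_{h(i)}\}=\{\beta_1,\beta_m\}\), which determines \(h(i)\).
Since \(h(1)\ne h(k)\), at most one vertex is active. This contradicts the hypothesis.

\smallskip
\emph{Case 2: \(\alpha\notin\Pi\).}
By \eqref{eq:angle}, the planes \(\Pi\) and \(\Pi'\) lie in one irreducible component of rank at least three.
The numbers \(m,m'\ge4\) are labels of its Coxeter diagram, since parabolic subgroups are conjugate to standard ones.
By the classification, either \(m=m'=4\) and the type is \(B_n\) or \(F_4\), or \(m=m'=5\) and the type is \(H_3\) or \(H_4\).
So \(k\in\{6,7\}\).

The orthogonal projection \(\bar\alpha\) of \(\alpha\) to \(\Pi\) has norm less than one.
By \eqref{eq:angle}, each of \(\beta_{h(i)}\) and \(\beta_{h(j)}\) makes an angle less than \(\pi/m\) with \(-\bar\alpha\).
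The angle between them is \(|h(i)-h(j)|\,\pi/m\), so \(|h(i)-h(j)|\le1\).
This settles \(m=5\).

For \(m=4\), rescale the roots to the crystallographic normalization. There are two root lengths, and roots at angle \(\pi/4\) or \(3\pi/4\) have different lengths.
Both \(\beta_{h(i)}\) and \(\beta_{h(j)}\) differ in length from \(\alpha\), so they cannot be at angle \(\pi/4\). Hence \(h(i)=h(j)\).
\end{proof}

Since \(h(k+1-i)=k-1-h(i)\), Lemma~\ref{lem:active} remains true if the orientation of the circle is reversed. So does Lemma~\ref{lem:polygon}(1).

\section{Subword complex reconstruction}\label{sec:main}

The following is a slightly more general form of Theorem~\ref{thm:A}.
Its proof uses only Lemma~\ref{lem:polygon}(1) and Lemma~\ref{lem:active} from the previous section.

\begin{theorem}\label{thm:subword}
Let \(A\) be a spherical subword complex of finite type, and let \(B\) be a locally planar normal pseudomanifold.
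Then every isomorphism \(FR(A)\to FR(B)\) is induced by a unique simplicial isomorphism \(A\to B\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:labels}(2), it suffices to show that no face of \(A\) is twisted. Suppose that some face is.

Define the \defn{width} of a long face as the least length of an arc of the circle containing all but one of its link vertices.
Choose a twisted face \(\sigma\) of minimum width, and let \(k\ge 6\) be its degree.
List its link vertices in circular order as \(x_1,\dots,x_k\), so that the arc from \(x_1\) to \(x_{k-1}\) realizes the width.
Let \(v_i\) be the node \(\sigma+x_i+x_{i+1}\), and let \(e_i=v_{i-1}v_i\) be the edge with ridge \(\sigma+x_i\).
Write \(\varphi_i=\varphi_{v_i}\) and \(\tau_i=\varphi_i(\sigma)\).
We call \(e_2,\dots,e_{k-2}\) the \defn{inner} edges; they form the path from \(v_1\) to \(v_{k-2}\).
We write \((x,x')\) for the open arc running from \(x\) to \(x'\) in the direction of the circle.

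If \(l\in\sigma\) is relabelled along \(e_i\), then \(\sigma-l+x_i\) is twisted, and hence long, by Lemma~\ref{lem:labels}. So \(x_i\) is active for \(l\).
At any jump of \(\sigma\), some \(l\in\sigma\) is relabelled. Its label returns to its initial value around \(C_\sigma\), so \(l\) is relabelled along a second edge.
Lemma~\ref{lem:active} now gives \(k\in\{6,7\}\).

\medskip
\emph{Step 1. If \(l\in\sigma\) is relabelled along an inner edge \(e_i\), then \(l\in(x_{i-1},x_{i+1})\), and \(l\) is relabelled along no other inner edge.}

In the link of the twisted face \(\sigma-l+x_i\), the neighbors of \(l\) are \(x_{i-1}\) and \(x_{i+1}\).
Suppose \(l\notin(x_{i-1},x_{i+1})\).
By Lemma~\ref{lem:polygon}(1), all other vertices of this link lie in the closed arc from \(x_{i-1}\) to \(x_{i+1}\).
This is a proper subarc of the arc from \(x_1\) to \(x_{k-1}\), contradicting the choice of \(\sigma\).

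Consequently, if \(l\) is relabelled along two inner edges, then these are some \(e_i\) and \(e_{i+1}\), and \(l\in(x_i,x_{i+1})\).
In the notation of Lemma~\ref{lem:active}, both \(y_k\) and \(y_1\) are then active for \(l\).
This is impossible, since \(h(1)-h(k)=k-3\).

\medskip
\emph{Step 2. We may assume that \(e_3\) is a jump.}

There are at least four jumps, and only three edges are not inner. So some inner edge \(e_j\) is a jump.
Let \(b^+\) be the vertex in \(\tau_j\setminus\tau_{j-1}\), and let \(b^-\) be the vertex in \(\tau_{j-1}\setminus\tau_j\).
The vertex of \(\sigma\) with label \(b^+\) at \(v_j\) is relabelled along \(e_j\). By Step~1, it keeps this label up to \(v_{k-2}\).
So \(b^+\) lies in the \(k-1-j\) hinges \(\tau_j,\dots,\tau_{k-2}\).
Likewise \(b^-\) lies in the \(j-1\) hinges \(\tau_1,\dots,\tau_{j-1}\).

Neither vertex lies in all hinges, so by Lemma~\ref{lem:persist} both numbers are at most \(k-4\). That is, \(3\le j\le k-3\).
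Thus \(j=3\), or else \(k=7\) and \(j=4\).
In the second case we reverse the circle and rename \(x_i\) as \(x_{k-i}\), which turns \(j\) into \(3\).

\medskip
Let \(L\) be the set of vertices of \(\sigma\) which are relabelled along both \(e_3\) and \(e_{k-1}\).
The vertex \(b^+\) lies in the \(k-4\) hinges \(\tau_3,\dots,\tau_{k-2}\), so it is not in \(\tau_{k-1}\), by Lemma~\ref{lem:persist}.
The vertex of \(\sigma\) carrying the label \(b^+\) is therefore relabelled along \(e_{k-1}\). Hence
\begin{equation}\label{eq:bplus}
b^+\in\varphi_3(L)\setminus\varphi_2(L).
\end{equation}

\medskip
\emph{Step 3. Every \(l\in L\) has the same label at \(v_{k-1}\), \(v_k\), \(v_1\) and \(v_2\).}

By Step~1, we have \(l\in(x_2,x_4)\). We apply Lemma~\ref{lem:active} to \(l\).

If \(l\in(x_2,x_3)\), then the active vertices \(x_3=y_1\) and \(x_{k-1}=y_{k-3}\) have \(h\)-values \(k-2\) and \(k-4\). These differ by more than \(k-6\), which is impossible.

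So \(l\in(x_3,x_4)\), and the active vertex \(x_3=y_k\) has \(h\)-value \(1\).
The vertices \(x_k=y_{k-3}\) and \(x_1=y_{k-2}\) have \(h\)-values \(k-4\) and \(k-3\), so they are not active.
Thus \(l\) is not relabelled along \(e_k\) or \(e_1\). By Step~1, it is not relabelled along \(e_2\) either.

\medskip
\emph{Step 4. We have \(\varphi_2(L)\subseteq\varphi_3(L)\).}

Let \(l\in L\) and \(b=\varphi_2(l)\).
By Step~3, the vertex \(b\) lies in four consecutive hinges. Since \(k\le7\), it lies in all hinges, by Lemma~\ref{lem:persist}.
So \(b=\varphi_3(l')\) for some \(l'\in\sigma\), and \(l'\ne l\) because \(l\) is relabelled along \(e_3\).
Then \(l'\) is relabelled along \(e_3\) as well, and by Step~1 it keeps the label \(b\) up to \(v_{k-2}\).
At \(v_{k-1}\), the label \(b\) belongs to \(l\), by Step~3.
So \(l'\) is relabelled along \(e_{k-1}\), and \(l'\in L\).

\medskip
The two sets in Step~4 have the same size, so they are equal. This contradicts~\eqref{eq:bplus}.
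\end{proof}

Ceballos and Doolittle also asked for a direct description of the faces in terms of the graph~\cite[Open Problem~5.1]{CD}.
In simply laced types, our lemmas provide one that can be computed in polynomial time.

\begin{corollary}
Let \(A\) be a spherical subword complex of finite simply laced type.
Consider the pairs \((v,e)\), where \(e\) is an edge of \(FR(A)\) at the node \(v\).
Identify \((u,e')\) with \((v,e'')\) whenever \(e',uv,e''\) are consecutive edges of an induced cycle of length at most five.
Then the resulting classes are the vertices of \(A\), and the facet \(A_v\) consists of the classes of the pairs \((v,e)\).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:polygon}(2), all \((d-2)\)-faces are short.
By Lemma~\ref{lem:four}, the induced cycles of length at most five are therefore exactly the cycles \(C_\sigma\).
Let \((v,e)\) stand for the vertex in \(A_v\setminus A_e\).
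If \(e',uv,e''\) are consecutive on \(C_\sigma\), then \((u,e')\) and \((v,e'')\) both stand for the vertex in \(A_{uv}\setminus\sigma\).
Every vertex of \(A_{uv}\) arises in this way. The claim follows because the facets containing a vertex are connected in the graph.
\end{proof}

\section{Other reconstructible spheres}\label{sec:other}

We keep the notation of Section~\ref{subsec:labels}.
Both proofs below track the edges along which a label moves from one vertex of \(A\) to another.

\subsection{Spheres that need not be shellable}

The \defn{exchange graph} of \(A\) has the vertices of \(A\) as its vertices.
Two of them, \(x\) and \(y\), are adjacent if they lie in a ridge \(R\) such that \(R-x\) and \(R-y\) are both long.

\begin{theorem}\label{thm:sparse}
Let \(A\) be a simplicial \(d\)-sphere such that
\begin{enumerate}
\item[(i)] no ridge contains three long faces, and
\item[(ii)] no \((d-2)\)-face contains a triangle of the exchange graph.
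\end{enumerate}
Let \(B\) be a locally planar normal pseudomanifold.
Then every isomorphism \(FR(A)\to FR(B)\) is induced by a unique simplicial isomorphism.
\end{theorem}

The set \(c\) in the proof is the \emph{core} of Haase and Ziegler~\cite{HZ}, who credit its definition to Schultz. Cores need not be cycles in general, but our hypotheses force them to be.

\begin{proof}
Suppose some vertex is relabelled along an edge \(e\).
By Lemma~\ref{lem:labels} and (i), exactly two vertices \(x,y\in A_e\) are relabelled along \(e\), and they swap labels.
Moreover, \(A_e-x\) and \(A_e-y\) are the only long faces in \(A_e\). In particular \(x\) and \(y\) are adjacent in the exchange graph.

Fix a vertex \(b\) of \(B\) which is one of the two swapped labels on some edge. Let \(c\) be the non-empty set of all edges on which this happens.
We claim that every cycle \(C_\sigma\) of \(A\) contains an even number of edges of \(c\).

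Suppose first that \(\sigma\) is long.
Each swap along an edge of \(C_\sigma\) then involves one vertex inside \(\sigma\) and one outside.
So an edge \(uv\) of \(C_\sigma\) belongs to \(c\) exactly when \(b\) lies in one of \(\varphi_u(\sigma)\) and \(\varphi_v(\sigma)\) but not in the other.
This happens an even number of times around the cycle.

Now suppose that \(\sigma\) is short.
Each swap along an edge of \(C_\sigma\) is then a transposition of \(\sigma\).
The product of these transpositions is the identity. Their number is thus even, and hence at most four.
Along the edges of \(c\), the vertex carrying the label \(b\) performs a closed walk in the exchange graph inside \(\sigma\).
This walk has length at most four. Its length is not one, and by (ii) it is not three.
This proves the claim.

The claim says that the ridges \(A_e\) with \(e\in c\) form a cycle modulo \(2\).
Since \(H_{d-1}(A;\mathbb F_2)=0\), this cycle bounds a set of facets.
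Therefore \(c\) is an edge cut of \(G\), and meets every cycle of \(G\) in an even number of edges.

On the other hand, \(b\in B_e\) for all \(e\in c\).
Fix \(e\in c\) and put \(\tau=B_e-b\).
The only ridge of \(B\) containing both \(\tau\) and \(b\) is \(B_e\). So the cycle around \(\tau\) meets \(c\) exactly once, a contradiction.
Hence no vertex is relabelled, and Lemma~\ref{lem:labels} applies.
\end{proof}

For \(d=3\) condition (ii) is vacuous, which gives the second statement of Theorem~\ref{thm:B}. The first is the following.

\begin{corollary}\label{cor:sd}
The barycentric subdivision of any simplicial sphere is absolutely reconstructible.
\end{corollary}

\begin{proof}
Color each vertex of the subdivision by the dimension of the face it represents.
A \((d-2)\)-face missing two non-consecutive colors has degree \(4\).
So a ridge missing the color \(i\) contains at most two long faces, obtained by removing its vertex of color \(i-1\) or \(i+1\).
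This gives (i). It also shows that the colors of adjacent vertices of the exchange graph differ by exactly \(2\), which gives (ii).
\end{proof}

Barycentric subdivisions can be non-shellable already in dimension three~\cite{Lickorish}.
In every dimension \(d\ge5\) there are non-PL spheres~\cite{Cannon}, and no subdivision of these is shellable.
Corollary~\ref{cor:sd} applies to all of them.

\subsection{Shellable spheres}

\begin{theorem}\label{thm:shellable}
Let \(A\) be a shellable \(d\)-sphere and \(B\) a normal pseudomanifold, and fix an isomorphism \(FR(A)\to FR(B)\).
Then \(f_{d-2}(B)\le f_{d-2}(A)\).
If equality holds, the isomorphism is induced by a unique simplicial isomorphism.
\end{theorem}

\begin{proof}
Order the nodes by a shelling of \(A\).
A \defn{peak} at a node \(v\) is a pair of edges from \(v\) to earlier nodes.
Each peak lies on exactly one cycle \(C_\sigma\) of \(A\), and on exactly one cycle \(C_\tau\) of \(B\).
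Every cycle has a peak at its last node.
The cycles \(C_\sigma\) of \(A\) have no other peak, because the order restricts to a shelling of the link of \(\sigma\).
So the number of peaks equals \(f_{d-2}(A)\) and is at least \(f_{d-2}(B)\).

Assume equality, so that each cycle \(C_\tau\) of \(B\) also has just one peak.
Suppose that \(A\) has a twisted face. Choose one, \(\sigma\), for which the last node \(v\) of \(C_\sigma\) is as early as possible.
Put \(\tau=\varphi_v(\sigma)\).
Then \(C_\tau\) has the same peak at \(v\) as \(C_\sigma\), so \(v\) is also its last node.
The sum \(C_\sigma+C_\tau\) modulo \(2\) is thus an even subgraph on the nodes before \(v\).

Every such subgraph is a sum of cycles \(C_{\sigma'}\) of \(A\) which lie on the nodes before \(v\).
To see this, pair up its edges at its last node, add the cycles having these pairs as peaks, and repeat.
By the choice of \(\sigma\), none of these faces \(\sigma'\) is twisted. We obtain
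\begin{equation}\label{eq:sum}
C_\sigma+C_\tau=\sum C_{\sigma'}\pmod 2,\qquad\text{with no \(\sigma'\) twisted.}
\end{equation}

Walk along \(C_\sigma\) from \(v\) until the first jump \(e=uw\), so that \(\varphi_u(\sigma)=\tau\).
Write \(A_e=\sigma+a\), and put \(b=\varphi_w(a)\).
Then \(b\ne\varphi_u(a)\). Since \(B_e=\tau+\varphi_u(a)\), we have \(b\in\tau\).

Call a node \(t\) \defn{marked} if \(a\in A_t\) and \(\varphi_t(a)=b\).
Let \(c\) be the set of edges \(e'\) which have exactly one marked end and satisfy \(a\in A_{e'}\).
For an edge with a marked end, the conditions \(a\in A_{e'}\) and \(b\in B_{e'}\) are equivalent.
We count the edges of \(c\) on each cycle in \eqref{eq:sum}.
\begin{itemize}
\item The only edge of \(C_\sigma\) whose ridge contains \(a\) is \(e\), and \(e\in c\). The count is one.
\item All ridges along \(C_\tau\) contain \(b\). The count is the number of changes between marked and unmarked nodes around \(C_\tau\), which is even.
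\item If \(a\in\sigma'\), the count on \(C_{\sigma'}\) is even for the same reason.
\item If \(a\notin\sigma'\), only an edge with ridge \(\sigma'+a\) could be counted. Since \(\sigma'\) is not twisted, \(a\) is not relabelled along it. The count is zero.
\end{itemize}
This contradicts \eqref{eq:sum}. So no face is twisted, and Lemma~\ref{lem:labels}(2) applies.
\end{proof}

If \(B\) is also a shellable sphere, the inequality holds in both directions and we recover Yang's theorem.
The missing inequality can also come from elsewhere.
Recall that a \(d\)-sphere is \defn{neighborly} if any \(\lfloor (d+1)/2\rfloor\) of its vertices form a face.

\begin{corollary}
Conjecture~\ref{conj:kalai} holds whenever one of the two spheres is shellable and neighborly.
\end{corollary}

\begin{proof}
Let \(A\) be that sphere, and order the nodes by a shelling of \(A\).
After the first node, a new vertex of \(B\) can appear only at a node with exactly one earlier neighbor, and at most one appears there.
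In \(A\), exactly one appears there. So \(f_0(B)\le f_0(A)\).

By Stanley's upper bound theorem~\cite{Stanley}, the \(h\)-vector of a \(d\)-sphere with at most \(n\) vertices is bounded entrywise by that of a neighborly \(d\)-sphere with \(n\) vertices.
The \(h\)-vectors of \(A\) and \(B\) both sum to the number of nodes, so they are equal.
Hence \(f_{d-2}(B)=f_{d-2}(A)\), and Theorem~\ref{thm:shellable} applies.
\end{proof}

\section{Further directions}\label{sec:further}

Our results restrict the possible counterexamples to Conjecture~\ref{conj:kalai}.
Both spheres of such a pair must violate (i) or (ii) of Theorem~\ref{thm:sparse}, and neither can be a subword complex of finite type.
If one of them is shellable, the other must have strictly fewer faces of codimension two.
Excluding this last possibility is a natural next step, and would settle~\cite[Question~7.3]{CD} for polytopes.

\begin{question}
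Is every shellable sphere absolutely reconstructible?
\end{question}

The proof of Lemma~\ref{lem:active} uses rotation and the classification of finite Coxeter groups.
In infinite type we only have Theorem~\ref{thm:shellable}, so part of~\cite[Question~7.4]{CD} remains.

\begin{question}
Are spherical subword complexes of infinite type absolutely reconstructible?
\end{question}

Finally, the proof of Theorem~\ref{thm:subword} uses no topological information about \(B\) beyond its two-dimensional links.
The non-reconstructible tori and projective planes of~\cite[Section~6]{CD} are not locally planar, and neither are their suspensions.
This suggests a strengthening of Conjecture~\ref{conj:kalai} that would cover all manifolds of dimension at least three.

\begin{question}
Are two locally planar normal pseudomanifolds with the same facet-ridge graph always isomorphic?
\end{question}

\begin{thebibliography}{99}

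\bibitem{BM}
R.~Blind and P.~Mani-Levitska.
Puzzles and polytope isomorphisms.
\emph{Aequationes Math.}, 34:287--297, 1987.

\bibitem{Cannon}
J.~W. Cannon.
Shrinking cell-like decompositions of manifolds. Codimension three.
\emph{Ann. of Math. (2)}, 110:83--112, 1979.

\bibitem{CD}
C.~Ceballos and J.~Doolittle.
Subword complexes and Kalai's conjecture on reconstruction of spheres.
arXiv:2206.15461, 2022.

\bibitem{CLS}
C.~Ceballos, J.-P. Labb\'e, and C.~Stump.
Subword complexes, cluster complexes, and generalized multi-associahedra.
\emph{J. Algebraic Combin.}, 39:17--51, 2014.

\bibitem{Doolittle}
J.~Doolittle.
A minimal counterexample to a strengthening of Perles' conjecture.
arXiv:1809.00662, 2018.

\bibitem{Friedman}
E.~J. Friedman.
Finding a simple polytope from its graph in polynomial time.
\emph{Discrete Comput. Geom.}, 41:249--256, 2009.

\bibitem{HZ}
C.~Haase and G.~M. Ziegler.
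Examples and counterexamples for Perles' conjecture.
arXiv:math/0011170, 2000.

\bibitem{Hinman}
J.~Hinman.
Reconstructing polytopes and pseudomanifolds.
arXiv:2505.13789, 2025.

\bibitem{Humphreys}
J.~E. Humphreys.
\emph{Reflection groups and Coxeter groups}.
Cambridge University Press, 1990.

\bibitem{JKK}
M.~Joswig, V.~Kaibel, and F.~K\"orner.
On the \(k\)-systems of a simple polytope.
\emph{Israel J. Math.}, 129:109--117, 2002.

\bibitem{Kaibel}
V.~Kaibel.
Reconstructing a simple polytope from its graph.
arXiv:math/0202103, 2002.

\bibitem{Kalai}
G.~Kalai.
A simple way to tell a simple polytope from its graph.
\emph{J. Combin. Theory Ser. A}, 49:381--383, 1988.

\bibitem{KalaiBlog}
G.~Kalai.
Telling a simple polytope from its graph.
Blog post, gilkalai.wordpress.com, January 2009.

\bibitem{KM}
A.~Knutson and E.~Miller.
Subword complexes in Coxeter groups.
\emph{Adv. Math.}, 184:161--176, 2004.

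\bibitem{Lickorish}
W.~B.~R. Lickorish.
Unshellable triangulations of spheres.
\emph{European J. Combin.}, 12:527--530, 1991.

\bibitem{PPS}
J.~Pfeifle, V.~Pilaud, and F.~Santos.
Polytopality and Cartesian products of graphs.
arXiv:1009.1499, 2010.

\bibitem{PS}
V.~Pilaud and C.~Stump.
Brick polytopes of spherical subword complexes and generalized associahedra.
\emph{Adv. Math.}, 276:1--61, 2015.

\bibitem{Stanley}
R.~P. Stanley.
The upper bound conjecture and Cohen--Macaulay rings.
\emph{Studies in Appl. Math.}, 54:135--142, 1975.

\bibitem{Yang}
Y.~Yang.
Reconstructing a shellable sphere from its facet-ridge graph.
arXiv:2401.04220, 2024.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on polytopes}.
Springer, 1995.

\end{thebibliography}

\end{document}
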